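\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Midpoint Proof of the Sharp Truncated Difference
Estimates for Nonlocal Nonconvex Functionals\footnotetext{2020
\emph{Mathematics Subject Classification}. Primary 26D10; Secondary 46E35, 49J45.
\endgraf\emph{Key words and phrases}. Truncated difference, nonlocal
nonconvex functional, Poincar\'e inequality, midpoint inequality, absorption.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract.}\quad
Let $\Phi^\gamma_{\lambda,p}$ be the nonlocal nonconvex functionals of
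Brezis, Seeger, Van Schaftingen, and Yung, where $p\in[1,\infty)$.
Dai, Yang, Yuan, and Zhao recently showed that, on a cube,
$\Phi^\gamma_{\lambda,p}$ controls in $L^p$ the part of $|g(x)-g(y)|$ above
$\lambda|x-y|^{1+\gamma/p}$ if $\gamma\in(-\infty,-1]$, and the part below
it if $\gamma\in(0,\infty)$. In this article, we prove both estimates, in
these full ranges, by bisecting the segment from $x$ to $y$ once and
integrating the resulting inequality against a linear weight. The proof
needs no iteration, stopping time, or summation over scales. It works on
any bounded convex set and gives explicit constants. As an application, we
obtain an explicit $\Gamma$-liminf lower bound, which is optimal when
$(p,\gamma)=(1,-1)$.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The classical Poincar\'e inequality bounds the oscillation of a function by
its gradient: if $p\in[1,\infty)$, $Q\subset\mathbb R^N$ is a cube with edge
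length $\ell(Q)$, and $g\in W^{1,p}(Q)$, then
$$
\fint_Q\fint_Q|g(x)-g(y)|^p\,dx\,dy
\lesssim\ell(Q)^{p-N}\int_Q|\nabla g|^p\,dx.
$$
In inequalities of this type, the gradient energy can be traded for
nonlocal quantities that involve no derivatives. Ponce \cite{Ponce} did so
for the convex functionals of Bourgain et al.\ \cite{BBM}. Nguyen
\cite{Nguyen2011} did so, up to an additive term, for the nonconvex
functionals studied in \cite{Nguyen2006,BN}.

The latter are the case $\gamma=-p$ of a family due to Brezis et al.\
\cite{BSVY}. Given $\gamma\in\mathbb R$, $\lambda\in(0,\infty)$, and a
measurable function $g$ on a measurable set $U\subset\mathbb R^N$, let
$$
\Phi^\gamma_{\lambda,p}(g;U):=\lambda^p
\iint_{\{(x,y)\in U\times U:\ x\ne y,\
|g(x)-g(y)|>\lambda|x-y|^{1+\gamma/p}\}}|x-y|^{\gamma-N}\,dx\,dy.
$$
Write $\lambda\to L_\gamma$ for $\lambda\to0^+$ if $\gamma<0$ and for
$\lambda\to\infty$ if $\gamma>0$. By \cite{BSVY}, for $\gamma\ne0$ and
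$g\in C^\infty_{\rm c}(\mathbb R^N)$,
$$
\lim_{\lambda\to L_\gamma}\Phi^\gamma_{\lambda,p}(g;\mathbb R^N)
=\frac{K_{N,p}}{|\gamma|}\int_{\mathbb R^N}|\nabla g|^p\,dx,
\quad\text{where}\quad
K_{N,p}:=\int_{\mathbb S^{N-1}}|\omega_1|^p\,d\sigma(\omega).
$$
Brezis et al.\ asked whether the limit inferior still dominates a multiple
of the gradient energy when $g$ is only locally integrable. Lower bounds of
$\Gamma$-liminf type were obtained by Gobbino and Picenni \cite{GP} for
$\gamma>0$ and by Picenni \cite{Picenni} for $\gamma<-p$; see Lin et al.\
\cite{Lin} for the $\Gamma$-convergence.

Dai et al.\ \cite[Theorem~1.1]{DYYZ} found two truncated difference
estimates on cubes. These imply such lower bounds for any
$\gamma\in\mathbb R\setminus(-1,0]$, as well as a nonlocal Poincar\'e
inequality for any $\gamma\in(-\infty,-1]$. The aim of this article is to
give a simpler proof of their theorem, in the following slightly more
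general form. Let
$$
A_\gamma:=\begin{cases}
2^{-\gamma}-1&\text{if }\gamma\in(-\infty,-1],\\
2^{1+\gamma}-1&\text{if }\gamma\in(0,\infty).
\end{cases}
$$

\begin{theorem}\label{thm:main}
Let $N\in\mathbb N$, $p\in[1,\infty)$, and $\lambda\in(0,\infty)$. Suppose
that $Q\subset\mathbb R^N$ is a bounded convex set with nonempty interior
and diameter $d$, and that $g:Q\to\mathbb R$ is measurable.
\begin{enumerate}[\rm(i)]
\item For any $\gamma\in(-\infty,-1]$,
\begin{equation}\label{eq:neg}
\int_Q\int_Q\left(|g(x)-g(y)|-\lambda|x-y|^{1+\frac\gamma p}\right)_+^p\,dx\,dy
\le2A_\gamma d^{N+p}\,\Phi^\gamma_{\lambda,p}(g;Q).
\end{equation}
\item For any $\gamma\in(0,\infty)$,
\begin{equation}\label{eq:pos}
\int_Q\int_Q\min\left\{|g(x)-g(y)|^p,\lambda^p|x-y|^{p+\gamma}\right\}dx\,dy
\le2A_\gamma d^{N+p}\,\Phi^\gamma_{\lambda,p}(g;Q).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[\rm(i)]
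\item If $Q$ is a cube, then $d=\sqrt N\ell(Q)$. Dividing \eqref{eq:neg}
and \eqref{eq:pos} by $|Q|^2$ bounds the corresponding double averages by
$$
2A_\gamma N^{\frac{N+p}2}\ell(Q)^{p-N}\Phi^\gamma_{\lambda,p}(g;Q).
$$
This is the whole of \cite[Theorem~1.1]{DYYZ}. Neither range of $\gamma$
can be enlarged; see Remark~\ref{rem:range}.
\item The constant in \eqref{eq:pos} stays bounded as $\gamma\to0^+$, while
the one in \cite[Remark~2.4]{DYYZ} grows like $\gamma^{-p}$.
\end{enumerate}
\end{remark}

The same argument makes the constant in \cite[Corollary~1.5]{DYYZ}
explicit. For an open set $\Omega\subset\mathbb R^N$ and
$u\in L^1_{\rm loc}(\Omega)$, let $\mathcal E_p(u;\Omega)$ be
$\int_\Omega|\nabla u|^p\,dx$ if $p>1$ and $|Du|(\Omega)$ if $p=1$. It is
understood to be $\infty$ if the distributional gradient of $u$ is not in
$L^p$ or is not a finite measure, respectively.

\begin{corollary}\label{cor:liminf}
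Let $p\in[1,\infty)$, $\gamma\in\mathbb R\setminus(-1,0]$, and
$\Omega\subset\mathbb R^N$ be open. Whenever $\lambda_j\to L_\gamma$ and
$u_j\to u$ in $L^1_{\rm loc}(\Omega)$,
$$
\varliminf_{j\to\infty}\Phi^\gamma_{\lambda_j,p}(u_j;\Omega)
\ge\frac{K_{N,p}\log2}{A_\gamma}\,\mathcal E_p(u;\Omega).
$$
\end{corollary}

For $\gamma>0$, this is the constant of \cite[Theorem~1.1]{GP}. For
$\gamma<-p$, it is slightly larger than the constant
$K_{N,p}2^\gamma\log2$ of \cite[Theorem~1.1]{Picenni}. For
$(p,\gamma)=(1,-1)$, it equals $K_{N,1}\log2$, which is the exact
coefficient of the $\Gamma$-limit by Antonucci et al.\
\cite[Theorem~1.1]{AGMP}.

The closest earlier arguments follow a segment through all of its dyadic
generations. The proof in \cite{DYYZ}, which builds on Frank
\cite[Lemma~2]{Frank}, iterates a recursion for truncated differences. It
then needs a lemma on $p$th powers of geometric sums, a lemma summing the
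kernels over all scales, an estimate for the remainder, and an
approximation by bounded functions. A second method selects dyadic
intervals by a stopping rule, applies H\"older's inequality to them, and
averages over dyadic grids. It appears in \cite[Proposition~2.2]{GP} and
\cite[Section~2]{Picenni} and, in a concise form suited to metric measure
spaces, in \cite[Subsection~2.2]{DHYYZ}.

We bisect only once, and three observations make this sufficient.
\begin{enumerate}[\rm(a)]
\item If the difference quotient is truncated \emph{after} being raised to
the power $p$, then it satisfies a linear inequality $f\le Tf+e$. Here $T$
averages over the two halves of the segment, and the integral of $e$ is
controlled by $\Phi^\gamma_{\lambda,p}$.
\item After multiplication by $2d-|x-y|$ and integration, the term $Tf$ is
absorbed by the left-hand side, provided that $f$ is integrable.
\item Integrability is automatic if $\gamma>0$. If $\gamma\le-1$, it is
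achieved by capping $f$ at $k|x-y|^\gamma$, which preserves the inequality.
\end{enumerate}

Several ingredients come from earlier work. The inequalities
\eqref{eq:mid-neg} and \eqref{eq:mid-pos} below are $p$th power variants of
the single steps of the recursions in \cite[Lemma~2.2]{DYYZ}. The first of
those steps, and the idea of using the finiteness of the energy to control
small scales, go back to \cite[Lemma~2]{Frank}. Van Schaftingen
\cite[Proposition~5.1]{VS} used the midpoint substitution on a convex set
to compare truncated energies at different thresholds. Absorption with an
auxiliary weight occurs for other nonlocal Poincar\'e inequalities in Foss
\cite[Subsection~3.1]{Foss}. Finally, the case $e=0$ of
Lemma~\ref{lem:absorb} is a form of the familiar subadditivity argument for
the constancy criterion in \cite[Proposition~1]{Brezis}; see \cite{DMS,RM}
for elementary proofs of that criterion. Our contribution is the
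combination of (a)--(c). No result from these articles is used in the
proofs.

Section~\ref{sec:proof} contains the entire proof of
Theorem~\ref{thm:main}. In Section~\ref{sec:liminf}, we change the weight
and obtain Corollary~\ref{cor:liminf}.

As for notation, $s_+:=\max\{s,0\}$, $\mathbf 1_E$ is the characteristic
function of a set $E$, $|E|$ is its Lebesgue measure, and $\fint_E$ is the
average over $E$. The symbol $\varliminf$ stands for the limit inferior,
and $\lesssim$ for an inequality up to a positive factor depending only on
$N$, $p$, and $\gamma$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

This section rests on one absorption lemma, which serves for both signs of
$\gamma$. On $X:=\{(x,y)\in Q\times Q:x\ne y\}$, consider the function
$r:=|x-y|$ and the measure $d\mu:=r^{-N}\,dx\,dy$. The \emph{halves} of
$(x,y)\in X$ are the pairs $(x,m)$ and $(m,y)$, where $m:=\frac{x+y}2$.
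They belong to $X$ because $Q$ is convex. For any measurable
$f:X\to[0,\infty)$, let
$$
Tf(x,y):=\frac{f(x,m)+f(m,y)}2.
$$
For fixed $x$, the substitution $y\mapsto m$ maps $Q$ into $Q$ and turns
$|x-y|^{-N}\,dy$ into $|x-m|^{-N}\,dm$. The same is true with the roles of
$x$ and $y$ exchanged. Hence, by Tonelli's theorem,
\begin{equation}\label{eq:T}
\int_XTf\,d\mu\le\int_Xf\,d\mu.
\end{equation}

\begin{lemma}\label{lem:absorb}
Let $f,e:X\to[0,\infty)$ be measurable. If $f\in L^1(\mu)$ and
$f\le Tf+e$, then
$$
\int_Xrf\,d\mu\le2d\int_Xe\,d\mu.
$$
\end{lemma}

\begin{proof}
Each half has length $\frac r2$, so $(2d-r)Tf=T[(2d-2r)f]$. Moreover,
$2d-2r\ge0$ on $X$. Multiplying $f\le Tf+e$ by $2d-r$ and using
\eqref{eq:T}, we obtain
$$
\int_X(2d-r)f\,d\mu\le\int_X(2d-2r)f\,d\mu+2d\int_Xe\,d\mu.
$$
The first integral on the right is finite, and subtracting it proves
Lemma~\ref{lem:absorb}.
\end{proof}

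\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $g$ by $\frac g\lambda$, we may take $\lambda=1$. We may also
suppose that $\Phi:=\Phi^\gamma_{1,p}(g;Q)$ is finite. On $X$, define
$$
D(x,y):=\frac{|g(x)-g(y)|^p}{|x-y|^p}
\quad\text{and}\quad
\varphi:=r^\gamma\mathbf 1_{\{D>r^\gamma\}}.
$$
Then $\int_X\varphi\,d\mu=\Phi$. The triangle inequality and the convexity
of $s\mapsto s^p$ give $D\le TD$. Let
$$
F:=\begin{cases}
(D-r^\gamma)_+&\text{if }\gamma\in(-\infty,-1],\\
\min\{D,r^\gamma\}&\text{if }\gamma\in(0,\infty).
\end{cases}
$$
The integrand in \eqref{eq:pos} equals $r^pF$. The integrand in
\eqref{eq:neg} is at most $r^pF$, because $(a-b)_+^p\le(a^p-b^p)_+$ for
$a,b\ge0$. Since $r^p\,dx\,dy=r^{N+p}\,d\mu\le d^{N+p-1}r\,d\mu$, it
suffices to prove that
\begin{equation}\label{eq:goal}
\int_XrF\,d\mu\le2dA_\gamma\Phi.
\end{equation}

\emph{Case 1: $\gamma\in(-\infty,-1]$.}
From $D\le F+r^\gamma$, we get $D\le TD\le TF+2^{-\gamma}r^\gamma$.
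Subtracting $r^\gamma$ where $D>r^\gamma$, and noting that $F=0$ elsewhere,
we obtain
\begin{equation}\label{eq:mid-neg}
F\le TF+A_\gamma\varphi.
\end{equation}
For $k\in\mathbb N$, let $F_k:=\min\{F,kr^\gamma\}$. Then $F_k\le k\varphi$,
so $F_k\in L^1(\mu)$. We claim that
$$
F_k\le TF_k+A_\gamma\varphi.
$$
If $F_k=F$ at both halves of a given pair, this follows from $F_k\le F$ and
\eqref{eq:mid-neg}. Otherwise, $F_k$ takes the value $k(\frac r2)^\gamma$ at
one of the halves, and $\gamma\le-1$ gives
$$
TF_k\ge2^{-1-\gamma}kr^\gamma\ge kr^\gamma\ge F_k.
$$
This proves the claim. Lemma~\ref{lem:absorb} now yields
$\int_XrF_k\,d\mu\le2dA_\gamma\Phi$, and \eqref{eq:goal} follows by monotone
convergence as $k\to\infty$.

\emph{Case 2: $\gamma\in(0,\infty)$.}
Here $\varphi\le F\le r^\gamma$, and $r^\gamma\in L^1(\mu)$ because
$\gamma>0$ and $Q$ is bounded. We claim that
\begin{equation}\label{eq:mid-pos}
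F\le TF+A_\gamma T\varphi.
\end{equation}
If $\varphi$ vanishes at both halves of a given pair, then $F=D$ at both
halves, so $F\le D\le TD=TF$. Otherwise, $\varphi$ takes the value
$(\frac r2)^\gamma$ at one of the halves, so
$$
F\le r^\gamma\le2^{1+\gamma}T\varphi\le TF+A_\gamma T\varphi.
$$
This proves \eqref{eq:mid-pos}. Since $\int_XT\varphi\,d\mu\le\Phi$ by
\eqref{eq:T}, Lemma~\ref{lem:absorb} yields \eqref{eq:goal}, and
Theorem~\ref{thm:main} is proved.
\end{proof}

\begin{remark}\label{rem:range}
The condition $\gamma\le-1$ is what allows the cap in Case~1, and the
condition $\gamma>0$ is what gives integrability in Case~2. Both are
necessary by \cite[Remark~1.2]{DYYZ}. For completeness, we recall the
examples, with a minor change, on $Q=(0,1)^N$.

If $\gamma>-1$ and $g:=\mathbf 1_{\{x_1>1/2\}}$, then
$$
\Phi^\gamma_{\lambda,p}(g;Q)
\le\lambda^p\int_{|h|<\sqrt N}|h_1|\,|h|^{\gamma-N}\,dh\lesssim\lambda^p,
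$$
while the left-hand side of \eqref{eq:neg} tends to $\frac12$ as
$\lambda\to0^+$. If $\gamma\le0$, $g(x):=x_1$, and
$\lambda:=N^{-\gamma/(2p)}$, then $\Phi^\gamma_{\lambda,p}(g;Q)=0$, while
the left-hand side of \eqref{eq:pos} is positive.
\end{remark}

\section{Explicit Lower Bounds for Sobolev and BV Energies}\label{sec:liminf}

In this section, we replace the linear weight in Lemma~\ref{lem:absorb} by
a step function, which isolates the pairs whose length lies in $[t,2t)$.

\begin{proof}[Proof of Corollary~\ref{cor:liminf}]
Denote the limit inferior by $\Lambda$, and suppose that it is finite.
After passing to a subsequence,
$\Phi^\gamma_{\lambda_j,p}(u_j;\Omega)$ is finite for any $j$ and tends to
$\Lambda$, and $u_j\to u$ almost everywhere.

Fix bounded open sets $W$ and $U$ with
$\overline W\subset U\subset\Omega$. Let $X$ now be the set of all pairs of
distinct points for which the closed segment joining them lies in $U$. This
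set is open and bounded, and it contains both halves of each of its pairs.
Thus \eqref{eq:T} remains valid.

Let $f$ and $e$ satisfy the hypotheses of Lemma~\ref{lem:absorb} on this
set, and let $t\in(0,\infty)$. Since
$\mathbf 1_{\{r<2t\}}Tf=T[\mathbf 1_{\{r<t\}}f]$, inequality \eqref{eq:T}
gives
$$
\int_{X\cap\{r<2t\}}f\,d\mu\le\int_{X\cap\{r<t\}}f\,d\mu+\int_Xe\,d\mu.
$$
Hence $\int_{X_t}f\,d\mu\le\int_Xe\,d\mu$, where
$X_t:=X\cap\{t\le r<2t\}$. We use this in place of Lemma~\ref{lem:absorb}
in Cases~1 and~2 above, with $g:=u_j/\lambda_j$, and multiply by
$\lambda_j^p$. With $D_j(x,y):=|u_j(x)-u_j(y)|^p/r^p$, the result is
$$
\int_{X_t}G_j\,d\mu\le A_\gamma\Phi^\gamma_{\lambda_j,p}(u_j;\Omega),
\quad\text{where}\quad
G_j:=\begin{cases}
(D_j-\lambda_j^pr^\gamma)_+&\text{if }\gamma\le-1,\\
\min\{D_j,\lambda_j^pr^\gamma\}&\text{if }\gamma>0.
\end{cases}
$$
In both cases, $G_j\to|u(x)-u(y)|^p/r^p$ almost everywhere because
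$\lambda_j\to L_\gamma$. By Fatou's lemma,
\begin{equation}\label{eq:annulus}
\iint_{X_t}\frac{|u(x)-u(y)|^p}{|x-y|^{N+p}}\,dx\,dy\le A_\gamma\Lambda.
\end{equation}

Let $v_\varepsilon$ be the convolution of $u$ with a smooth probability
density supported in $B(0,\varepsilon)$, and suppose that
$\varepsilon+2t<\operatorname{dist}(W,\partial U)$. Then
$(x-z,x-z+t\xi)\in X_t$ whenever $x\in W$, $|z|<\varepsilon$, and
$1\le|\xi|<2$. Jensen's inequality and \eqref{eq:annulus} therefore give
$$
\int_W\int_{1\le|\xi|<2}
\left|\frac{v_\varepsilon(x+t\xi)-v_\varepsilon(x)}t\right|^p
\frac{d\xi}{|\xi|^{N+p}}\,dx\le A_\gamma\Lambda.
$$
Letting $t\to0^+$ and using Fatou's lemma and polar coordinates, we obtain
$$
K_{N,p}\log2\int_W|\nabla v_\varepsilon|^p\,dx\le A_\gamma\Lambda.
$$
As $\varepsilon\to0^+$, we have $v_\varepsilon\to u$ in $L^1(W)$, and
$\mathcal E_p(\cdot\,;W)$ is lower semicontinuous under this convergence.
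Thus $K_{N,p}(\log2)\,\mathcal E_p(u;W)\le A_\gamma\Lambda$. Letting $W$
increase to $\Omega$ proves Corollary~\ref{cor:liminf}.
\end{proof}

\end{document}
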